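\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}
\title{The chromatic number of polynomial sum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $(\log N)^{3/2-o(1)}$ colors are needed to color $\{1,\dots,N\}$ so that no two distinct integers of one color sum to a value of $h$, where $h\in\Z[z]$ is any nonlinear polynomial with positive leading coefficient that takes an even value. For $k$-th powers with $k\geq3$, we show that a power of $\log N$ also suffices, given any zero-free half-plane for Dedekind zeta functions, and that the exponent $3$ suffices under GRH.
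\end{abstract}

\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

Erd\H{o}s and Silverman (see \cite{EG}) raised two questions about the graph that joins two integers when their sum is a square, or a higher power: how dense can an independent set be, and is the chromatic number infinite? For $h\in\Z[z]$, call $A\subseteq\N$ \textit{$h$-sum-free} if $x+y\notin h(\N)$ for all distinct $x,y\in A$. With $[N]=\{1,\dots,N\}$, let
$$E(h,r,N)=\min\big\{|[N]\setminus(A_1\cup\dots\cup A_r)| : A_1,\dots,A_r \text{ are $h$-sum-free}\big\},$$
and let $\chi(h,N)$ be the least $r$ with $E(h,r,N)=0$. The first question concerns $E(h,1,N)$, and the second concerns $\chi(h,N)$. If $h$ takes only odd values, then coloring by parity gives $\chi(h,N)\le2$, so we exclude this case.

\begin{definition}
A polynomial $h\in\Z[z]$ is \textit{admissible} if it has degree $k\geq2$, has positive leading coefficient, and takes an even value.
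\end{definition}

Part (i) below is due to Khalfalah, Lodha, and Szemer\'edi \cite{KLS}, following Lagarias, Odlyzko, and Shearer \cite{LOS}. Part (ii), conjectured by Erd\H{o}s, Roth, S\'ark\"ozy, and S\'os, is due to Khalfalah and Szemer\'edi \cite{KS}.

\begin{theorem}\label{old}
\textnormal{(i)} $E(z^2,1,N)=(21/32+o(1))N$. \ \textnormal{(ii)} If $h$ is admissible, then $\chi(h,N)\to\infty$.
\end{theorem}

Later work has concentrated on variants in which the input of the polynomial must also share the color, see \cite{GL}, \cite{LPS}, and \cite{Sanders}. We have found no determination of the rate of growth in (ii). The usual argument, which passes to a progression whose step is divisible by all small primes and then applies one exponential sum estimate, yields at best about $(\log N)^{1/2}$. Greedy coloring gives $\chi(h,N)\ll_h N^{1/k}$. For \textit{differences} the answer is a power of $N$: the bound of Green and Sawhney \cite{GS} for squares has been followed by a power saving for all intersective polynomials \cite{OAI}.

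We show that sums behave very differently from differences. Our main result is unconditional.

\begin{theorem}\label{main}
Let $h$ be admissible and $\eps>0$. If $r$ is sufficiently large in terms of $h$ and $\eps$, and $N\geq\exp(r^{2/3+\eps})$, then
$$N\exp(-r^{2/3+\eps})\leq E(h,r,N)\leq N\exp(-r^{1/2-\eps}).$$
\end{theorem}

\noindent The lower bound is the substantial half, and it immediately gives the following.

\begin{corollary}\label{cor}
If $h$ is admissible and $\eps>0$, then $\chi(h,N)\gg_{h,\eps}(\log N)^{3/2-\eps}$.
\end{corollary}

For $1/2\leq\theta<1$, let $\mathrm{H}(\theta)$ be the statement that no Dedekind zeta function vanishes in $\Re s>\theta$.

\begin{theorem}\label{upper}
\begin{enumerate}[(i)]
\item If $k\geq3$ and $\mathrm H(\theta)$ holds, then $\chi(z^k,N)\ll_{k,\theta}(\log N)^{1+1/(1-\theta)}$.
\item If $h$ is an admissible quadratic, then unconditionally $\chi(h,N)\leq N^{O_h(1/\log\log N)}$.
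\end{enumerate}
\end{theorem}

The main theorem of a recent preprint of Liu \cite{Liu}, which builds on work of OpenAI and of Cureton and Thorner, contains $\mathrm H(7/8)$. We have not verified that work, so we keep the hypothesis in the statement. With it, for every $k\geq3$,
$$(\log N)^{3/2-o(1)}\leq\chi(z^k,N)\ll_k(\log N)^9.$$
Thus the least $N$ that forces a monochromatic solution of $x+y=z^k$, $x\neq y$, in every $r$-coloring of $x$ and $y$ is $\exp(r^{\Theta(1)})$. Under GRH it lies between $\exp(c_kr^{1/3})$ and $\exp(r^{2/3+o(1)})$.

\begin{rem}
We do not determine the exponent of $\log N$, nor whether $\chi(z^2,N)$ is polylogarithmic. Heuristically, the primes $p\le(\log N)^{1+o(1)}$ should suffice in the proof of Theorem \ref{upper}(i), which suggests the exponent $2$. If the classes used modulo $p$ could be merged into $p^{1/2+o(1)}$ colors, which Weil's bound does not exclude, the same heuristic would give $3/2$. We therefore expect that improving Corollary \ref{cor} requires passing the square-root barrier for graphs of Paley type.
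\end{rem}

To prove the lower bound, we cover the structured part of each color by residue classes. We remove the classes of prime modulus with a sieve, and we show that the remaining classes are too sparse to cover the sifted set. This is in the spirit of the junta theorem of Dinur, Friedgut, and Regev \cite{DFR}, but here the set that escapes is exponentially small, so an approximation with polynomially small error does not suffice. We use spread approximation, as developed in \cite{ALWZ} and \cite{KZ}, a level-$d$ inequality modeled on those of \cite{KLM} and \cite{GS}, and Bazzi's theorem \cite{Bazzi} on bounded independence.

\section{Preliminaries}

\subsection{Parameters and the auxiliary polynomial}\label{aux}

Outside Section \ref{colorsec}, we fix an admissible $h$ and $0<\eps<1/20$. Implied constants, and a constant $C$ that may vary between occurrences, can depend on both. Let $w$ be large, let $M\geq\exp(w\log^2w)$ be an integer, and put
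$$L=w^{6/\eps},\quad \Lambda=w^{1/2-\eps},\quad K=w^{1/2-6\eps},\quad s=2\lfloor w^{1/2-5\eps}\rfloor,\quad R=e^{s/2},\quad Y=\exp(w\sqrt{\log w}).$$
With $o(1)$ referring to $w\to\infty$, uniformly in $M$, we have
$$L=e^{o(K)},\qquad e^K=R^{o(1)},\qquad L^{s^2}\leq e^w=Y^{o(1)},\qquad Y=M^{o(1)}.$$
Let $\cQ$ be the set of squarefree numbers, including $1$, with no prime factor $p\le w$. Sums over moduli run over $\cQ$ unless stated otherwise. For $q\in\cQ$ we have $C^{\omega(q)}=q^{o(1)}$, where $\omega(q)$ is the number of prime factors. If also $q\leq L$, then $\omega(q)\leq D:=6/\eps$.

Fix $z_0\in\N$ such that $h(z_0)$ is even and all coefficients of $h(z_0+z)=\sum_j h_jz^j$ are positive. With $P=\prod_{p\leq w}p$ and $W=h_1^2P$, define
$$g(z)=\frac{h(z_0+h_1Pz)-h(z_0)}{W}=z+\sum_{j=2}^kh_jh_1^{j-2}P^{j-1}z^j.$$
If $A$ is $h$-sum-free, then $\{x\in\N: h(z_0)/2+Wx\in A\}$ is $g$-sum-free. The coefficients of $g$, like $W$, are $e^{O(w)}$. For $p\leq w$ the polynomial $g$ permutes every $\Z/p^j\Z$, and for $p>w$ it has degree $k$ modulo $p$.

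\subsection{Input restriction}

Finite sets carry the uniform probability measure, $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm, and we identify a kernel with its integral operator. We write $e(t)=e^{2\pi it}$. For functions or sets $f_p$ indexed by primes, we write $f_q=\prod_{p\mid q}f_p$.

Following Rice \cite{Rice} (see also Doyle and Rice \cite{DR}), we discard inputs at which the derivative vanishes, so that complete exponential sums to higher prime powers disappear. For $p>w$, let $\lambda_p$ be the multiple of $1_{p\nmid g'(z)}$ that has mean $1$ on $\F_p$, and let
$$T_p(n)=\sum_{z\in\F_p:\ g(z)=n}\lambda_p(z),\qquad t_p=T_p-1.$$
Then $T_p$ has mean $1$ and takes values in $\{0\}\cup[1,2k]$. By Weil's bound, the Fourier coefficients of $t_p$ are $O(p^{-1/2})$, so
\begin{equation}\label{weil}
\text{the kernel $t_p(a+b)$ has norm $O(p^{-1/2})$ on $L^2(\F_p)$.}
\end{equation}

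\begin{lemma}\label{loops}
For $p>w$ there are sets $\cL_p\subseteq V_p\subseteq\F_p$ with $|\cL_p|\gg p$ and $|V_p|\geq p-O(1)$, such that $T_p(2a)>0$ for all $a\in\cL_p$, and $\sum_{b\in\cL_p}T_p(a+b)\gg p$ for all $a\in V_p$.
\end{lemma}

\begin{proof}
The set $I=\{a:T_p(2a)>0\}$ has at least $p/2k$ elements. Let $V_p=\{a:\E_{b\in I}T_p(a+b)\geq1/2\}$. By \eqref{weil} and Chebyshev's inequality, $V_p$ omits $O(1)$ elements. Take $\cL_p=I\cap V_p$.
\end{proof}

\subsection{Cells and boxes}

\begin{definition}
A \textit{cell} $\sigma$ is a residue class to a modulus $q(\sigma)\in\cQ$. It is \textit{looped} if its residue modulo $p$ lies in $\cL_p$ for every $p\mid q(\sigma)$. In particular, $\Z$ is a looped cell.

A \textit{box} is a product probability space $X=\prod_{p>w}X_p$ such that $\cL_p\subseteq X_p\subseteq V_p$ for $p\leq L$, $X_p=\F_p$ for $p>L$, and $\sum_p(1-|X_p|/p)\leq w$. We let $S_X=\{x\in[M]: x\bmod p\in X_p\text{ for all }p>w\}$.
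\end{definition}

\noindent We regard functions with period in $\cQ$, and in particular cells, as defined on $X$ as well as on $\Z$.

\begin{lemma}\label{sieve}
If $X$ is a box, then $|S_X|\geq e^{-O(w)}M$. Further, suppose $U=\prod_{w<p\leq L}u_p$, where the functions $u_p:X_p\to(0,\infty)$ satisfy $\sum_p\|\log u_p\|_\infty\ll w$. If $|\psi|\leq1$ and $\psi$ has a period $q\in\cQ$ with $q\leq Y^2$, then
$$\E_{S_X}U\psi=\E_XU\psi+O(Y^{-20}).$$
\end{lemma}

\begin{proof}
Define $\vartheta_p:\F_p\to[0,1]$ by $1-\vartheta_p=1_{X_p}u_p/\max u_p$, so that $\sum_p\E\vartheta_p\ll w$. Let $e_j$ be the $j$-th elementary symmetric polynomial in the $\vartheta_p$, and let $t=\lfloor w\log^2w/(10\log L)\rfloor\asymp w\log w$. The Bonferroni inequalities give
$$\Big|\prod_p(1-\vartheta_p)-\sum_{j<t}(-1)^je_j\Big|\leq e_t.$$
At most $L^t$ monomials occur in $e_0,\dots,e_t$. Each of them, with or without a factor $\psi$, has period at most $Y^2L^t$. Hence the average of $\psi\prod_p(1-\vartheta_p)$ over $[M]$ differs from its average over a full period by
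$$\ll (Cw)^t/t!+Y^2L^{2t}/M\ll e^{-t}.$$
Both $\prod_p\max u_p$ and $\prod_pp/|X_p|$ are $e^{O(w)}$. The case $U=\psi=1$ gives the first claim, and dividing by that case gives the second.
\end{proof}

\subsection{Normalized kernels}\label{normsec}

The kernel $T_p(a+b)$ need not have constant row and column sums on a pair of boxes $X,X'$, and we correct this by one step of matrix scaling. Let
$$\delta_p(a)=\E_{b\in X'_p}T_p(a+b),\qquad \delta'_p(b)=\E_{a\in X_p}T_p(a+b),\qquad m_p=\E_{X_p}\delta_p.$$
These equal $1$ for $p>L$. For $p\leq L$ and arguments in $V_p$, they are $\asymp1$ by Lemma \ref{loops}, and
\begin{equation}\label{deg}
\delta_p,\ \delta_p',\ m_p=1+O\big((1-|X_p|/p)+(1-|X'_p|/p)\big).
\end{equation}
Define a bounded kernel on $X_p\times X_p'$, and a Hilbert norm on functions on either factor, by
$$\tau_p(a,b)=\frac{m_pT_p(a+b)}{\delta_p(a)\delta'_p(b)}-1,\qquad \|\phi\|_*^2=\|\phi-\E\phi\|^2+p^{-1}|\E\phi|^2.$$

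\begin{lemma}\label{tau}
We have $|\langle\phi,\tau_p\psi\rangle|\ll p^{-1/2}\|\phi\|_*\|\psi\|_*$.
\end{lemma}

\begin{proof}
Since $|X_p|,|X_p'|\gg p$, \eqref{weil} shows that $\|\delta_p-1\|$, $\|\delta'_p-1\|$, and $|m_p-1|$ are $O(p^{-1/2})$. The kernel $\tilde T(a,b)=m_pT_p(a+b)-\delta_p(a)\delta'_p(b)$ therefore has norm $O(p^{-1/2})$. It annihilates constants on both sides, so
$$\langle\phi,\tau_p\psi\rangle=\big\langle\phi/\delta_p-\E\phi,\ \tilde T(\psi/\delta'_p-\E\psi)\big\rangle.$$
Finally, $\|\phi/\delta_p-\E\phi\|\ll\|\phi-\E\phi\|+|\E\phi|\,\|\delta_p-1\|\ll\|\phi\|_*$, and likewise for $\psi$.
\end{proof}

\subsection{Spread sets}

\begin{definition}
Let $X$ be a box and $Q\in\cQ$. A set $B\subseteq S_X$ is \textit{spread away from $Q$} if $|B|\geq e^{-2K}|S_X|$, and $|B\cap\pi|\leq q(\pi)^{\eps-1}|B|$ for every cell $\pi$ with $q(\pi)\leq R$ and $(q(\pi),Q)=1$.

A cell $\sigma$ is \textit{rich} for $A\subseteq[M]$ if $q(\sigma)\leq L$ and, for \textit{some} box $X$, there is a set $B\subseteq A\cap\sigma\cap S_X$ that is spread away from $q(\sigma)$.
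\end{definition}

For a measure $\mu$ on $S_X$, let $\mu^q$ be the density of its image on $X_q$, and let $\mu^{=q}=\sum_{v\mid q}(-1)^{\omega(q/v)}\mu^v$. Then $\mu^q=\sum_{v\mid q}\mu^{=v}$ is the usual orthogonal decomposition, in which $\mu^{=v}$ has mean zero in each coordinate $p\mid v$. The next two lemmas are proved in Section \ref{prodsec}.

\begin{lemma}\label{level}
If $B\subseteq S_X$ is spread away from $Q$ and $0\leq\mu\leq1_B/|B|$, then for each fixed $C$,
$$\sum_{1<q\leq R,\ (q,Q)=1}C^{\omega(q)}q^{-1/2}\|\mu^{=q}\|^2=o(1).$$
\end{lemma}

\begin{lemma}\label{fool}
Let $X$ be a box, and let $\cU$ be the complement of a union of cells whose moduli are at most $R^2$ and have no prime factor exceeding $L$. For every cell $\sigma$ with $q(\sigma)\leq R^2$,
$$\P_{S_X}(\cU\cap\sigma)=\P_X(\cU\cap\sigma)+O(R^{-5}).$$
\end{lemma}

\section{Proof of the lower bound in Theorem \ref{main}}

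\subsection{Main covering lemma and deduction of the lower bound}

Define the \textit{cost} of a cell by $c(\pi)=\Lambda^{\omega(q(\pi))}/q(\pi)$.

\begin{lemma}\label{cover}
If $A\subseteq[M]$ is $g$-sum-free, then there is a family of non-looped cells, with moduli at most $L$ and total cost $O(1)$, such that every cell rich for $A$ is contained in one of them.
\end{lemma}

\noindent Richness refers to all boxes at once, so we may choose a box after these families have been fixed.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
It suffices to prove the bound with $7\eps$ in place of $\eps$. Define $w$ by $r=w^{3/2-9\eps}$, so that $w\leq r^{2/3+6\eps}$. If $N\geq\exp(r^{2/3+7\eps})$, then $M=\lfloor N/2W\rfloor\geq\exp(w\log^2w)$. By Section \ref{aux}, it is enough to show that any $g$-sum-free sets $A_1,\dots,A_r\subseteq[M]$ miss at least $e^{-O(w)}M$ elements of $[M]$.

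\textit{Step 1: choosing the box.} Let $\cC$ be the union of the $r$ families given by Lemma \ref{cover}, and let $\cC_2$ consist of its cells of composite modulus. For $w<p\leq L$, form $X_p$ by deleting from $V_p$ the cells of $\cC$ of modulus $p$. These are not looped, so $\cL_p\subseteq X_p$. Moreover,
\begin{equation}\label{costs}
\sum_{w<p\le L}\Big(1-\frac{|X_p|}p\Big)\ll1+\frac r\Lambda=o(w),\qquad \sum_{\pi\in\cC_2}\frac1{q(\pi)}\ll\frac r{\Lambda^2}=w^{1/2-7\eps}.
\end{equation}
We have thus defined a box $X$.

\textit{Step 2: decomposing the colors.} Fix $i$ and start with $B=A_i\cap S_X$. As long as $|B|\geq e^{-K}|S_X|$, choose a cell $\sigma$ with $q(\sigma)\leq R^2$ that maximizes $q(\sigma)^{1-\eps}|B\cap\sigma|$, and delete $B\cap\sigma$ from $B$. Comparison with the cell $\Z$ shows that at least a proportion $q(\sigma)^{\eps-1}$ of $B$ is deleted. Hence the chosen cells satisfy $\sum q(\sigma)^{\eps-1}\leq K+1$.

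If $q(\sigma)\leq L$, then maximality shows that $B\cap\sigma$ is spread away from $q(\sigma)$. So $\sigma$ is rich for $A_i$, and since it meets $S_X$, it lies in a cell of $\cC_2$. Let $\cD$ be the set of chosen cells with $q(\sigma)>L$, over all $i$. Then $|\cD|\le R^4$,
\begin{equation}\label{wide}
\sum_{\sigma\in\cD}\frac{C^{\omega(q(\sigma))}}{q(\sigma)}\leq r(K+1)L^{-\eps/2}=o(1/w),
\end{equation}
and the cells of $\cC_2\cup\cD$ cover all but at most $re^{-K}|S_X|$ elements of $S_X\cap\bigcup_iA_i$.

\textit{Step 3: avoiding the cells in $X$.} Write each $\sigma\in\cD$ as $\sigma^-\cap\sigma^+$, where $\sigma^-$ involves the primes up to $L$ and $\sigma^+$ the others. Let $\cU$ be the complement of $\bigcup\cC_2$, and let
$$\Psi=\sum_{\sigma\in\cD}\frac{1_{\sigma^-}}{q(\sigma^+)},\qquad \mathcal G=\{x\in X: x\in\cU,\ \Psi(x)\leq1/w\}.$$
Both depend only on the coordinates $p\leq L$. For these primes, choose $x_p\in X_p$ and $y_p\in\cL_p$ independently and uniformly. Call a cell $\pi$ \textit{live} if its residue is $x_p$ or $y_p$ for every $p\mid q(\pi)$. This has probability at most $C^{\omega(q(\pi))}/q(\pi)$. By \eqref{costs}, \eqref{wide}, and Markov's inequality, with probability at least $1/2$ there are at most $n=\lceil Cw^{1/2-7\eps}\rceil$ live cells in $\cC_2$, and also $\sum_{\sigma^-\text{ live}}1/q(\sigma^+)\leq1/w$.

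In that event, for each live $\pi\in\cC_2$ pick $p\mid q(\pi)$ at which the residue of $\pi$ is outside $\cL_p$, and replace $x_p$ by $y_p$. The new point avoids these cells, and it can lie only in live cells, so it belongs to $\mathcal G$. Thus at least half of $X$ can be reached from $\mathcal G$ by changing at most $n$ coordinates $p\leq L$, which gives
$$\P_X(\mathcal G)\geq\tfrac12L^{-2n}=e^{-o(K)}.$$

\textit{Step 4: returning to the integers.} Let $\Phi=1_{\cU}e^{-4K\Psi}$. By Step 3, $\E_X\Phi\geq e^{-o(K)}$. Since $te^{-4Kt}\leq e^{-K}$ for $t\geq1/4$,
$$\sum_{\sigma\in\cD}\E_X\Phi1_\sigma=\E_X\Phi\Psi\leq\tfrac14\E_X\Phi+e^{-K}.$$
Form a random family of cells by adding to $\cC_2$ each $\sigma^-$, independently with probability $1-e^{-4K/q(\sigma^+)}$. Then $\Phi(x)$ is the probability that $x$ avoids this family, so Lemma \ref{fool} remains valid with $\Phi$ in place of $1_{\cU}$. The proportion of $S_X$ lying in no cell of $\cC_2\cup\cD$ is therefore at least
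$$\E_{S_X}\Phi\Big(1-\sum_{\sigma\in\cD}1_\sigma\Big)\geq\tfrac34\E_X\Phi-e^{-K}-O(1/R)\geq e^{-K/2}.$$
By Step 2 and Lemma \ref{sieve}, at least $(e^{-K/2}-re^{-K})|S_X|\geq e^{-O(w)}M$ integers lie in none of the $A_i$.
\end{proof}

\subsection{Proof of Lemma \ref{cover}}

We use the hypothesis on $A$ only through the following lemma, which says that two spread subsets of $A$ must be obstructed at the primes where they are not spread.

\begin{lemma}\label{edge}
Let $A\subseteq[M]$ be $g$-sum-free, let $X,X'$ be boxes, and let $Q\in\cQ$ with $Q\leq L^2$. Suppose $B\subseteq A\cap S_X$ and $B'\subseteq A\cap S_{X'}$ are spread away from $Q$. If $B_1\subseteq B$ and $B_1'\subseteq B'$ satisfy $T_Q(x+y)>0$ on $B_1\times B_1'$, then $|B_1||B_1'|=o(|B||B'|)$.
\end{lemma}

\begin{lemma}\label{nomix}
Let $A\subseteq[M]$ be $g$-sum-free and let $\rho$ be a looped cell. There is no probability distribution on the rich cells $\sigma\subseteq\rho$ such that $\P(\sigma\subseteq\pi)\leq c(\pi)$ for all cells $\pi$ with $q(\pi)>1$ coprime to $q(\rho)$.
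\end{lemma}

\begin{proof}
Suppose there is one. For each rich cell fix a box and a spread set as in the definition. Let $\sigma,\sigma'$ be independent samples, with moduli $q,q'$ and associated data $(X,B)$, $(X',B')$. We also write $\sigma,\sigma'$ for the corresponding residues. We treat separately the primes dividing both moduli and those dividing just one.

For $v$ coprime to $q(\rho)$, define $f_v(a)=v\,\P(\sigma\subseteq a+v\Z)$ on $\Z/v\Z$. Then $f_v\leq\Lambda^{\omega(v)}$, and so $\|f_v\|^2\leq\Lambda^{\omega(v)}\P(v\mid q)$. Expanding $T_p=1+t_p$ and using \eqref{weil}, we find
$$\big|\E\, T_{(q,q')/q(\rho)}(\sigma+\sigma')-1\big|\leq\sum_{v>1}\big|\E_{a,b}f_v(a)f_v(b)t_v(a+b)\big|\leq\sum_{v>1}(Cw^{-\eps})^{\omega(v)}\P(v\mid q)=o(1),$$
as $q$ has at most $2^D$ divisors. The random variable on the left is bounded and $\rho$ is looped, so
\begin{equation}\label{common}
\P\big(T_{(q,q')}(\sigma+\sigma')>0\big)\gg1.
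\end{equation}

Next, condition on $\sigma'$, let $\mu$ be the uniform probability measure on $B'$, and let $n=q/(q,q')$. With $\delta_p$ defined from $X'$ as in Section \ref{normsec}, consider the kernel $\kappa_p(a,b)=T_p(a+b)/\delta_p(a)-1$ on $V_p\times X_p'$. It is bounded and has mean zero in $b$. It sends $\psi$ to $\delta_p(a)^{-1}\E_bt_p(a+b)(\psi(b)-\E\psi)$, so its norm is $O(p^{-1/2})$. For $v\leq L$ coprime to $q'$, the function $F_v(a)=\int\kappa_v(a,y)\,d\mu(y)$ on $V_v$ equals $\kappa_v\mu^{=v}$. The residues of a rich cell lie in the sets $V_p$, and $\Lambda^{\omega(v)}\le v^{1/2}$, so Lemma \ref{level} gives
$$\E_\sigma\sum_{1<v\mid n}F_v(\sigma)^2\leq\sum_{\substack{1<v\leq L\\(v,q')=1}}\Lambda^{\omega(v)}\|F_v\|^2\leq\sum_{\substack{1<v\leq L\\(v,q')=1}}C^{\omega(v)}v^{-1/2}\|\mu^{=v}\|^2=o(1).$$
Consequently, with probability $1-o(1)$,
$$\int\frac{T_n(\sigma+y)}{\delta_n(\sigma)}\,d\mu(y)=1+\sum_{1<v\mid n}F_v(\sigma)\geq\frac12.$$
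The integrand is bounded, so in this event $B_1'=\{y\in B':T_n(\sigma+y)>0\}$ has size $\gg|B'|$. By symmetry, with $n'=q'/(q,q')$, the set $B_1=\{x\in B:T_{n'}(x+\sigma')>0\}$ has size $\gg|B|$ with probability $1-o(1)$.

Some pair $\sigma,\sigma'$ has both properties and also satisfies the event in \eqref{common}. For $Q=\operatorname{lcm}(q,q')$ we then have $T_Q(x+y)>0$ on $B_1\times B_1'$, contradicting Lemma \ref{edge}.
\end{proof}

We now apply Talagrand's duality between spread measures and fractional covers, see \cite{FKNP}.

\begin{proof}[Proof of Lemma \ref{cover}]
Let $\rho$ be a looped cell containing a rich cell. Lemma \ref{nomix}, applied to a point mass, shows that $\rho$ is not itself rich. Let $\sigma$ range over the rich cells in $\rho$, and let $\pi$ range over the cells that contain some $\sigma$ and have $q(\pi)>1$ coprime to $q(\rho)$. By Lemma \ref{nomix}, nonnegative weights $a_\sigma$ with $\sum_{\sigma\subseteq\pi}a_\sigma\leq c(\pi)$ for all $\pi$ have total less than $1$. Linear programming duality gives weights $b_\pi\geq0$ with
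$$\sum_\pi b_\pi c(\pi)\leq1,\qquad \sum_{\pi\supseteq\sigma}b_\pi\geq1\ \text{ for all }\sigma.$$
Each $\sigma$ lies in at most $2^D$ cells. Hence each $\sigma$ is contained in one of the cells $\rho\cap\pi$ with $b_\pi\geq2^{-D}$, and these have total cost at most $2^Dc(\rho)$.

If there are no rich cells, take the empty family. Otherwise start from $\{\Z\}$, and in each round make the above replacement for every looped cell. Every cell produced contains a rich cell, so has modulus at most $L$, and each replacement increases the number of prime factors. After at most $D+1$ rounds no looped cell remains, and the total cost is at most $2^{D(D+1)}$.
\end{proof}

\subsection{Proof of Lemma \ref{edge}}

Let $\Gamma=\sum_{q\leq R,\ (q,Q)=1}\tau_q$. We show in Section \ref{expsec} that
\begin{equation}\label{transfer}
\big|\E_{x\in S_X}\E_{y\in S_{X'}}1_{B_1}(x)1_{B_1'}(y)\Gamma(x,y)\big|\leq R^{-1/20}.
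\end{equation}
With $\mu=1_{B_1}/|B|$ and $\mu'=1_{B_1'}/|B'|$, this gives $|\iint\Gamma\,d\mu\,d\mu'|\leq e^{4K}R^{-1/20}=o(1)$. The term $q=1$ contributes $|B_1||B_1'|/(|B||B'|)$, so it remains to show that the other terms contribute $o(1)$.

Tensoring Lemma \ref{tau} over $p\mid q$, we get
$$\Big|\iint\tau_q\,d\mu\,d\mu'\Big|\leq C^{\omega(q)}q^{-1/2}\big(\|\mu^q\|_*^2+\|(\mu')^q\|_*^2\big),\qquad\text{where }\ \|\mu^q\|_*^2=\sum_{vn=q}\frac{\|\mu^{=v}\|^2}n.$$
The terms involving $\mu$ sum to
$$\sum_{\substack{1<vn\leq R\\ (vn,Q)=1}}C^{\omega(v)}v^{-1/2}\|\mu^{=v}\|^2\cdot C^{\omega(n)}n^{-3/2}.$$
This is $o(1)$ by Lemma \ref{level}, because $\|\mu^{=1}\|\leq1$ and $\sum_{n\in\cQ,\,n>1}C^{\omega(n)}n^{-3/2}=o(1)$. The same holds for $\mu'$. \qed

\section{Constructions of colorings}\label{colorsec}

All three constructions use the fact that $a+p\Z$ is $h$-sum-free whenever $2a\notin h(\F_p)$.

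\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $p\equiv1\pmod{2k}$ be a prime not dividing the leading coefficient of $h$. By Hermite's criterion, $h$ does not permute $\F_p$. Wan \cite{Wan} showed that a polynomial of degree $k$ which does not permute $\F_p$ omits at least $(p-1)/k$ values. Use one color for each class $a+p\Z$ with $2a\notin h(\F_p)$, over the $\gg_h\sqrt r/\log r$ such primes $p\leq\sqrt r$. This takes at most $r$ colors. The uncolored set has density at most $\exp(-c_h\sqrt r/\log r)$ and period at most $4^{\sqrt r}\leq N$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(i)]
Replacing $k$ by a divisor only adds edges, so we may assume that $k$ is $4$ or an odd prime. Suppose $x\leq N$ and $2x$ is not a $k$-th power. Then $F_1=\Q(\zeta_k,(2x)^{1/k})$ properly contains $F_0=\Q(\zeta_k)$. Both fields are Galois over $\Q$, with degree $O_k(1)$ and discriminant $N^{O_k(1)}$.

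Let $y=C_0(\log N)^{1/(1-\theta)}$, and fix a smooth $\phi\geq0$ supported on $[1,2]$ with integral $1$. The explicit formula and the standard count of zeros \cite[Theorem 5.11, Proposition 5.7]{IK}, together with $\mathrm H(\theta)$, give
$$\sum_{p\text{ splits completely in }F_i}\phi(p/y)\log p=\frac y{[F_i:\Q]}+O_k(y^\theta\log N)\qquad(i=0,1).$$
Here the error absorbs ramified primes and ideals whose norm is not prime. It also absorbs the primes dividing $2kx$. If $C_0$ is large, it follows that a proportion $\gg_k1$ of the primes in $[y,2y]$ do not divide $2kx$ and split completely in $F_0$ but not in $F_1$. Modulo such a prime, $2x$ is not a $k$-th power.

By averaging, for any set of such $x$ there is a single $p\leq2y$ that serves a proportion $\gg_k1$ of them. We color those by their residue modulo $p$. After $O_k(\log N)$ repetitions we have used $O_k(y\log N)$ colors, and only the integers $x=a^k/2$ remain. Darmon and Merel \cite{DM} proved that for $k\ge3$, every solution of $a^k+b^k=2z^k$ in positive integers has $a=b$. One further color therefore suffices.
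\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(ii)]
If $h=az^2+bz+c$, the map $x\mapsto16ax+2(b^2-4ac)$ sends a pair with sum $h(z)$ to a pair with sum $(4az+2b)^2$. It is positive for all but $O_h(1)$ natural numbers, so we may assume $h=z^2$.

Let $y=N^{1/\log\log N}$, and let $\mathcal P$ be the set of odd primes up to $y$. With at most $y^2$ colors we handle every $x$ for which $2x$ is a nonresidue modulo some $p\in\mathcal P$. Write each remaining $x\le N$ as $dm^2/2$ with $d$ squarefree, and let $\mathcal S$ be the set of $d$ that occur. For $d\in\mathcal S$ we have $\sum_{p\in\mathcal P}(\frac dp)\geq|\mathcal P|-O(\log N)\geq|\mathcal P|/2$, and these symbols come from distinct primitive characters of conductor at most $8N$. As in Linnik's work on the least nonresidue, we apply the large sieve \cite[Theorem 7.13]{IK} to the $u$-th power of this sum, where $u=\lceil2\log(8N)/\log y\rceil$. This gives
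$$|\mathcal S|\,(|\mathcal P|/2)^{2u}\leq2y^u\,u!\,|\mathcal P|^u,\qquad\text{so}\qquad|\mathcal S|\leq\exp\big(O((\log\log N)^2)\big).$$
A remaining neighbor $dm^2/2$ of $x$ gives a solution of $(2z)^2-2dm^2=4x$ with $1\le z,m\leq2N$. For fixed $x$ and $d$, the number of solutions is at most $O(\log N)$ times the number of divisors of $4x$. This follows by factoring if $d=2$, and otherwise by counting ideals of norm $4x$ in $\Q(\sqrt{2d})$ and their generators. The remaining graph thus has maximum degree $N^{O(1/\log\log N)}$, and we color it greedily.
\end{proof}

\section{Product space estimates}\label{prodsec}

\subsection{A moment inequality}

The following estimate is of a type familiar for degenerate $U$-statistics, and it plays the role of the global hypercontractivity in \cite{KLM}.

\begin{lemma}\label{moment}
Let $G=\sum_{|S|=d}G_S$ on a finite product probability space, where each real function $G_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Let $\beta_j$ be the maximum of $\sum_{S\supseteq J}\E[G_S^2\mid x_J]$ over $|J|=j$ and all $x_J$. Then
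$$\|G\|_s^2\leq(4s)^d\sum_{j=0}^d\binom{sd}j\beta_j.$$
\end{lemma}

\begin{proof}
Let $x'$ be an independent copy of $x$, and let $Z_S=\sum_{I\subseteq S}(-1)^{|I|}G_S(x'_I,x_{S\setminus I})$, so that $G_S=\E_{x'}Z_S$. Swapping $x_i$ with $x_i'$ negates exactly those $Z_S$ with $i\in S$. Jensen's inequality, random swaps, and Bonami's inequality \cite[Theorem 9.21]{OD} give $\|G\|_s^2\leq s^d\|\sum_SZ_S^2\|_{s/2}$.

By Cauchy--Schwarz, $\sum_{S\supseteq J}\E[Z_S^2\mid x_J,x_J']\leq4^d\beta_{|J|}$. Expand $\E(\sum_SZ_S^2)^n$ for $n\leq s/2$, and condition on the at most $sd$ pairs of coordinates used by the first $n-1$ factors. Group the last set $S$ according to its intersection $J$ with those coordinates. The last factor then contributes at most $4^d\sum_j\binom{sd}j\beta_j$, and induction on $n$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{level}}

For $1\leq H\leq R$, call a nonnegative measure $\mu$ on $S_X$ \textit{$(Q,H)$-flat} if $\mu\leq R^2/(H|S_X|)$ pointwise, and $\mu(\pi)\leq q(\pi)^{\eps-1}$ for all cells with $q(\pi)\leq H$ coprime to $Q$. The measure in the lemma is $(Q,R)$-flat. We claim that, for all $Q$ and $H$, every $(Q,H)$-flat measure satisfies
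\begin{equation}\label{leveld}
\Sigma_d:=\sum_{\substack{q\leq H,\ (q,Q)=1\\ \omega(q)=d}}q^{-3\eps}\|\mu^{=q}\|^2\leq(500s)^d.
\end{equation}
This suffices, since $\sum_{d\geq1}(500Csw^{3\eps-1/2})^d=o(1)$.

The case $d=0$ holds because $\mu$ has mass at most $1$, and we proceed by induction. Let $G=\sum q^{-3\eps}\mu^{=q}$, summed as in \eqref{leveld}. Each term is bounded by $1$, as $|\mu^{=q}|\leq2^dq^\eps$. So $G^s$ is a sum of at most $R^s\leq Y$ functions bounded by $1$, each of period at most $Y$. Since $R^2=e^s$, H\"older's inequality and Lemma \ref{sieve} give
\begin{equation}\label{dual}
\Sigma_d=\int G\,d\mu\leq e\,(\E_{S_X}G^s)^{1/s}\leq e\,(\|G\|_{L^s(X)}+1).
\end{equation}

In the notation of Lemma \ref{moment}, $\beta_0\leq\Sigma_d$. Now let $v\leq H$ be coprime to $Q$, with $\omega(v)=j\geq1$, and fix $a\in X_v$. For $u\mid v$, the measure $\nu_u=u^{1-\eps}\mu|_{a+u\Z}$ is $(Qv,H/v)$-flat. For $n$ coprime to $v$,
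$$\mu^{=vn}(a,\cdot)=\sum_{u\mid v}(-1)^{\omega(v/u)}|X_u|u^{\eps-1}\nu_u^{=n}.$$
By the inductive hypothesis, the sum defining $\beta_j$ at $(v,a)$ is at most $v^{-6\eps}4^jv^{2\eps}(500s)^{d-j}$. Hence $\beta_j\leq(500s)^{d-j}$, and
$$\|G\|_{L^s(X)}^2\leq(4s)^d\big(\Sigma_d+(500es)^d\big).$$
If $\Sigma_d>(500s)^d$, then this and \eqref{dual} yield $\Sigma_d\leq6e^2(4es)^d\leq(500s)^d$, a contradiction. \qed

\subsection{Proof of Lemma \ref{fool}}

We use two results about distributions on $\{0,1\}^n$.
\begin{enumerate}[(a)]
\item (Bazzi \cite{Bazzi}) If $\ell\geq C_1\log^2(m/\eta)$, with $C_1$ absolute, then the probability of a union of $m$ subcubes under any $\ell$-wise uniform distribution is within $\eta$ of its uniform probability.
\item (Alon, Goldreich, and Mansour \cite{AGM}) If every nonempty parity of at most $\ell$ bits has bias at most $\eta$, then the distribution is within $n^\ell\eta$ of an $\ell$-wise uniform distribution in total variation.
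\end{enumerate}

We may assume that $\sigma$ meets $X$, so $\P_X(\sigma)\geq R^{-2}$. By Lemma \ref{sieve}, it is enough to show that the conditional probabilities of $\cU$ given $\sigma$, in $S_X$ and in $X$, differ by $O(R^{-5})$. On $\sigma$, the complement of $\cU$ is a union of at most $R^4$ cells involving only the primes $w<p\leq L$ with $p\nmid q(\sigma)$.

For each such $p$, divide $[0,1)$ into equal intervals labeled by $X_p$. Given $x$, choose independently a uniform point in the interval labeled $x_p$, and record its first $10s$ binary digits. This produces $n\leq10sL$ bits, which are exactly uniform when $x$ is drawn from $X\cap\sigma$. Let $\tilde x_p$ label the interval containing the truncated point. For every $x$, the probability that some $\tilde x_p$ differs from $x_p$ is at most $L^22^{-10s}\leq R^{-5}$, so we may replace $x$ by $\tilde x$.

Each event $\tilde x_p=a$ is a union of at most $20s\leq p$ subcubes. The event $\tilde x\notin\cU$ is therefore a union of at most $R^6$ subcubes, and (a) applies with $\eta=R^{-5}$ and some $\ell\ll s^2$. We have $L^\ell,n^\ell\leq Y$. The conditional expectation, given $x$, of a parity of at most $\ell$ bits has period at most $Y$. By Lemma \ref{sieve}, its bias is $O(Y^{-19})$ when $x$ is drawn from $S_X\cap\sigma$. Now (b) and (a) give the result. \qed

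\section{Exponential sum estimates}\label{expsec}

\subsection{The circle method}

Let $\Theta=\sum_{q\leq Y}t_q$, a truncated singular series for the values of $g$.

\begin{lemma}\label{circle}
If $|F|,|F'|\leq1$ are supported on a $g$-sum-free set $A\subseteq[M]$, then
$$\E_{x,y\in[M]}F(x)F'(y)\Theta(x+y)\ll Y^{-1/2k}.$$
\end{lemma}

\begin{proof}
Define $Z>0$ by $g(Z)=2M$, so $Z=M^{1/k+o(1)}$ and $g'(Z)\ll M/Z$. Let
$$\lambda(z)=\sum_{v\leq Y}\prod_{p\mid v}(\lambda_p(z)-1).$$
Set $\nu(g(z))=g'(z)\lambda(z)$ for integers $1\leq z\leq Z$, and $\nu=0$ elsewhere. Only the terms $x=y$ contribute to $\sum F(x)F'(y)\nu(x+y)$, so this sum is $O(YM)$. By Plancherel's identity, it suffices to prove that
\begin{equation}\label{unif}
\sum_{n\leq2M}(\nu(n)-\Theta(n))e(n\alpha)\ll MY^{-1/2k}\qquad\text{for all real }\alpha.
\end{equation}

\textit{Local sums.} For any $q\in\N$ and $(a,q)=1$, let $\mathcal G(a/q)$ and $\mathcal G_0(a/q)$ be the mean values of $\lambda(z)e(ag(z)/q)$ and $\Theta(n)e(an/q)$. Only the terms $v\mid q$ of $\lambda$ contribute, and each factors over the prime powers $p^j\,\|\,q$. Both means vanish if $q$ has a prime factor $p\leq w$, since $g$ then permutes $\Z/p^j\Z$. Suppose that it has none.

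If $q\leq Y$, then $\mathcal G(a/q)$ is the mean of $e(ag(z)/q)\prod_{p\mid q}\lambda_p(z)$. The factor at $p^j$ vanishes for $j\geq2$, by averaging over $z+p^{j-1}t$ with $p\nmid g'(z)$. For squarefree $q$ we obtain the mean of $T_q(n)e(an/q)$. In either case $\mathcal G(a/q)=\mathcal G_0(a/q)$. If $q>Y$, then $\mathcal G_0(a/q)=0$. The same vanishing, Weil's bound, and Hua's bound $O(p^{-j/k})$ for unweighted means \cite[Theorem 7.1]{Vaughan} then give $|\mathcal G(a/q)|\leq C^{\omega(q)}q^{-1/k}\leq Y^{-1/2k}$.

\textit{Major arcs.} Let $H=Z^{1/5}$, and suppose $\alpha=a/q+\beta$ with $q\leq H$ and $|\beta|\leq H/M$. Split the term indexed by $v$, in $\lambda$ or in $\Theta$, into progressions modulo $qv$, and compare each sum with an integral. The left side of \eqref{unif} becomes
$$\big(\mathcal G(a/q)-\mathcal G_0(a/q)\big)\int_0^{2M}e(\beta t)\,dt+O(H^2Y^3M/Z),$$
which is acceptable.

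\textit{Minor arcs.} For all other $\alpha$, the function $\Theta$ contributes $O(Y^2M/H)$, since it is a combination of at most $Y^2$ characters with denominators at most $Y$ and coefficients at most $1$. Suppose $\nu$ contributed more than $M/Y$. By partial summation, $e(\alpha g(z))$ would have sum $\gg Z/Y^3$ over a progression in $[1,Z]$ of step at most $Y$. As $Y$ and the leading coefficient of $g$ are $M^{o(1)}$, Weyl's inequality \cite[Lemma 2.4]{Vaughan} would place $\alpha$ within $M^{o(1)-1}$ of a rational with denominator $M^{o(1)}$, and so on a major arc. This proves \eqref{unif}.
\end{proof}

\subsection{Proof of \eqref{transfer}}

Let $U=\prod m_p/\delta_p$ and $U'=\prod1/\delta_p'$, where the products are over $w<p\leq L$ with $p\nmid Q$. By \eqref{deg}, these functions are $e^{O(w)}$, and Lemma \ref{sieve} applies to them and to their squares. Define
$$\Delta(x,y)=U(x)U'(y)\Theta(x+y)-T_Q(x+y)\Gamma(x,y).$$
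In the rest of the proof all primes lie in $(w,Y]$. On $X\times X'$ we have $UU'\prod_pT_p=T_Q\prod_{p\nmid Q}(1+\tau_p)$, so
\begin{equation}\label{tails}
\Delta=T_Q\sum_{q>R,\ (q,Q)=1}\tau_q-UU'\sum_{q>Y}t_q.
\end{equation}
We bound $\Delta$ in the Schatten $6$-norm, which dominates the operator norm and is an average over hexagons:
$$\|\Delta\|_{S_6}^6=\E\prod_{i\in\Z/3\Z}\Delta(x_i,y_i)\Delta(x_{i+1},y_i).$$

Expand $\|\sum_{q>R,\,(q,Q)=1}\tau_q\|_{S_6}^6$ on $X\times X'$ as a sum over $q_1,\dots,q_6$. Each term factors over the primes dividing $q=\operatorname{lcm}(q_1,\dots,q_6)$, and the factor at $p$ places $\tau_p$ on a nonempty set of edges of the hexagon. If all six edges are used, this factor is at most $p\|\tau_p\|^6\ll p^{-2}$. Otherwise it is a product over paths of quantities $\langle1,\tau_p\tau_p^*\cdots1\rangle$ or their transposes. Each of these is $O(p^{-3/2})$ by Lemma \ref{tau}, since $\|1\|_*=p^{-1/2}$ and $\|\phi\|_*\leq\|\phi\|$. The total is at most
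$$\sum_{q>R}C^{\omega(q)}q^{-3/2}\ll R^{-1/3}.$$
The same calculation on $\prod_p\F_p$ gives $\|\sum_{q>Y}t_q\|_{S_6}\ll Y^{-1/18}$. Restricting this kernel to $X\times X'$, renormalizing the measures, and multiplying by $UU'$ increases the norm by a factor of at most $e^{O(w)}$. The kernel $T_Q$ is bounded and enters \eqref{tails} as a tensor factor. Hence $\|\Delta\|_{S_6}\ll R^{-1/18}$ on $X\times X'$.

Using the original definition of $\Delta$, expand the hexagon product into $O(Y^6)$ terms. In each variable, each term is a power $U^j$ or $(U')^j$ with $0\le j\leq2$, times a function of period at most $Y^2$ that is bounded by $Y^6$. Applying Lemma \ref{sieve} to the six variables in turn shows that $\|\Delta\|_{S_6}\ll R^{-1/18}$ also holds on $S_X\times S_{X'}$.

Finally, split $B_1\times B_1'$ into at most $Q^2\leq L^4$ products according to residues modulo $Q$. On each of them $T_Q(x+y)$ is a constant that is at least $1$. The bound for $\Delta$, Lemma \ref{circle}, and the estimate $|S_X|,|S_{X'}|\geq e^{-O(w)}M$ show that the left side of \eqref{transfer} is
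$$\ll L^4\big(R^{-1/18}+e^{O(w)}Y^{-1/2k}\big)=o(R^{-1/20}),$$
as required. \qed

\end{document}
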